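# The percolation probability of the UIPT from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short derivation, checkable by hand, of the exact site percolation probability of the uniform infinite planar triangulation (UIPT) and of the exponent $\beta=1/2$. One peeling step gives a functional equation, and Liouville's theorem reduces it to finding a quadratic polynomial. The derivation corrects one term in Ménard's formula. We also shorten the proof of the critical volume and perimeter asymptotics.

## 1. Results

Consider the UIPT [AS], with loops and multiple edges allowed. Colour its vertices independently, black with probability $p$ and white otherwise. Let $\mathbb P^p$ be this law conditioned on both ends of the root edge being black, and let $\mathfrak C$ be the black cluster of the root. For $p\ge 1/2$ put
$$m=2p-1,\qquad c=\cos\left(\tfrac23\arccos\sqrt p\right),\qquad\text{so that}\quad 4c^3-3c=m .$$

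**Theorem 1.** *The cluster $\mathfrak C$ is almost surely finite for $p\le1/2$. For $p\ge1/2$,*
$$\mathbb P^p(|\mathfrak C|=\infty)=2\,\frac{\sqrt m\,(\sqrt3-c^3)\,c^{3/2}+(mc)^{3/2}}{p\,\big(2\sqrt3-3(1-p)\big)}.\tag{1}$$
*In particular, as $p\downarrow1/2$,*
$$\mathbb P^p(|\mathfrak C|=\infty)=3^{1/4}\,\frac{15}{26}\Big(1+\frac{4\sqrt3}{3}\Big)\sqrt{p-\tfrac12}+O\big(p-\tfrac12\big).\tag{2}$$

**Theorem 2.** *With the explicit constants $\kappa,\kappa'>0$ given in Section 5,*
$$\mathbb P^{1/2}(|V(\mathfrak C)|\ge n)\sim\kappa\, n^{-1/7},\qquad \mathbb P^{1/2}(|\partial\mathfrak C|=n)\sim\kappa' n^{-4/3}.$$

As in the proof in [M], the perimeter $|\partial\mathfrak C|$ is the degree of the root face of $\mathfrak C$.

**Previous work.** The threshold $1/2$ is due to Angel [A]; see also [BCM]. The exponent $4/3$ is due to Curien and Kortchemski [CK], and $1/7$ was conjectured in [GMS]. Up to the correction below, Theorems 1 and 2 are the results of Ménard [M].

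Ménard's proof of Theorem 1 is the only one I know. It uses the gasket decomposition, singularity analysis of a three-variable algebraic series, and disk and cylinder formulas for Boltzmann maps. It ends with an integral evaluated by Maple.

**A correction.** Theorem 1 of [M] (arXiv version, January 2022) has $p(2p-1)$ where (1) has $(mc)^{3/2}$. That formula is false for $1/2<p<1$, although its consequence (2) is correct. Section 4 refutes it by a count independent of our proof.

**What is new.** Our proof of Theorem 1 (Section 3) uses only the classical enumeration of triangulations and the peeling process. It needs none of the tools listed above, and it does not assume the value of the threshold. It also gives the percolation probability from a black boundary of any length, in (11).

The exploration is Angel's, written as an $h$-transform as in [CLG, GMS]. Separating the variables in a kernel equation is the idea of Tutte's invariant method [BBR, FF]. The new ingredient is the invariant (10).

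The proof of Theorem 2 (Section 5) keeps the gasket decomposition of [BCM, M]. It replaces the hypergeometric and computer calculations of [M] by a Tauberian argument.

## 2. Classical input

The following facts are in [K], [CLG, §6.1] and [BCK, §2]. None of them concerns percolation. Put $x=1/(12\sqrt3)$ and
$$h(n)=2n\binom{2n}{n}4^{-n}\quad(n\geq1),\qquad \sum_{n\ge1}h(n)u^n=\frac{u}{(1-u)^{3/2}} .$$
Set $h(n)=0$ for $n\le0$. The function $h$ is nondecreasing, $h(1)=1$, $h(2)=3/2$, and $h(n)\le n$ for $n\geq 0$.

**Enumeration.** Let $N_{j,n}$ count triangulations of a simple $n$-gon with $j$ inner vertices. A single edge counts as a triangulation of the 2-gon. Put $Z_n=\sum_jN_{j,n}x^j$. Then, for an absolute constant $C_0$,
$$N_{j,n}\underset{j\to\infty}\sim C_0\,12^nh(n)\,x^{-j}j^{-5/2},\qquad \sum_{k\ge0}Z_{k+1}\Big(\frac u{12}\Big)^k=\frac12+\frac{(1-u)^{3/2}-1}{2\sqrt3\,u}.\tag{3}$$
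Thus $Z_1=\frac12-\frac{\sqrt3}4$. For $k\ge1$ put $a_k=2\sqrt3\,12^{-k}Z_{k+1}$. Then
$$A(u):=\sum_{k\ge1}a_ku^k=\frac{(1-u)^{3/2}-1}{u}+\frac32,\qquad \sum a_k=\frac12,\quad \sum ka_k=1,\quad a_k\asymp k^{-5/2}.$$

**Peeling.** Let $\mathbf T_n$ be the UIPT of the $n$-gon. Reveal the triangle on a given boundary edge.

- With probability $h(n+1)/(\sqrt3\,h(n))$, its third vertex is new.
- For each side and each $0\le k<n$, with probability $12^{-k}Z_{k+1}h(n-k)/h(n)$, it cuts off the next $k$ boundary edges on that side from infinity.

Given what has been revealed, the infinite remainder is a copy of $\mathbf T_{n+1}$ or $\mathbf T_{n-k}$ respectively.

**The root.** Slitting the root edge and inserting a loop in the slit turns the UIPT into $\mathbf T_1$. The first peeling step undoes the insertion. So with probability $\sqrt3/2$ the root edge is not a loop, and slitting it gives $\mathbf T_2$. Otherwise it is a loop, with a finite triangulation on one side and a copy of $\mathbf T_1$ on the other.

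## 3. Proof of Theorem 1

Let $\theta_n$ be the probability that an all-black boundary of $\mathbf T_n$ belongs to an infinite black cluster. The root edge is black with probability $p$ if it is a loop, and $p^2$ otherwise. Hence
$$\mathbb P^p(|\mathfrak C|=\infty)=\frac{(2\sqrt3-3)\,\theta_1+3p\,\theta_2}{2\sqrt3-3(1-p)}.\tag{4}$$
Assume $1/2<p<1$ until the last paragraph of this section.

### Step 1. The exploration

Suppose the boundary vertices, listed in cyclic order, are $b\ge1$ black ones followed by $w\ge0$ white ones. Peel the edge joining the last entry of the list to the first. A new vertex goes to the front of the list if black, and to the back if white. Any other step deletes the first $k$ or the last $k$ entries.

Steps with $k=0$ change nothing and have total probability $1-\sqrt3/2$. We skip them.

Stop when no black vertex remains. If this happens, a white cycle encloses the cluster of the black arc, which is therefore finite. If it never happens, that cluster is almost surely infinite, because each step adds a vertex to it with conditional probability at least $2p/3$.

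Define the *free chain* $(B_i,W_i)$, with law $\mathbf P$, by these transitions from $(b,w)$, where $k\ge1$:

| new state | $(b+1,w)$ | $(b,w+1)$ | $(b-k,w)$ | $(b,w-k)$ |
|---|---|---|---|---|
| probability | $(1+m)/3$ | $(1-m)/3$ | $a_k/3$ | $a_k/3$ |

A state $(b,w)$ with $w<0$ is immediately replaced by $(b+w,0)$. Let $\zeta$ be the first time that $B\le0$.

By Section 2, the exploration moves from $(b,w)$ to $(b',w')$ with the free probability multiplied by $h(b'+w')/h(b+w)$. Let $H(b,w)$ be $h(b+w)$ times the probability that the exploration never stops. Then
$$H(b,w)=h(b+w)-\mathbf E_{b,w}\big[h(B_\zeta+W_\zeta);\,\zeta<\infty\big].\tag{5}$$
Conditioning on the first step gives
$$3H(b,w)=(1+m)H(b+1,w)+(1-m)H(b,w+1)+\sum_{k\ge1}a_k\big(H(b-k,w)+H(b,w-k)\big).\tag{6}$$
Here $H(b,w)=0$ for $b\le0$, and $H(b,w)=H(b+w,0)$ for $w<0$. Our goal is to find
$$F(u)=\sum_{n\ge1}H(n,0)u^n=\sum_{n\ge1}h(n)\theta_nu^n .$$

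### Step 2. A long black boundary percolates

We claim that $h(n)-H(n,0)$ is bounded in $n$. This implies
$$(1-u)^{3/2}F(u)\to1\qquad(u\uparrow1).\tag{7}$$

Start the free chain at $(n,0)$, and let $\tau\ge1$ be the first return time of $W$ to $0$. Until then $W$ follows a random walk with steps at most $1$ and mean $-m/3<0$. So $\tau$ has an exponential tail, and its law does not depend on $n$.

Suppose $\zeta\le\tau$ and $B_\zeta+W_\zeta>0$. Then $W_\zeta>0$, so $\zeta<\tau$ and $h(B_\zeta+W_\zeta)\le W_\zeta\le\tau$. Moreover, up to time $\zeta$ the coordinate $B$ has decreased only through steps of the third type. One of these therefore has size at least $n/\tau$.

Condition on the types of all steps and on the sizes of those of the fourth type. These determine $\tau$, while the sizes of the third-type steps remain independent with law $(2a_k)$. A union bound gives
$$\mathbf E_{n,0}\big[h(B_\zeta+W_\zeta);\,\zeta\le\tau\big]\le C\,\mathbf E\big[\tau^2(n/\tau)^{-3/2}\big]\le C'n^{-3/2}\le C''\,\mathbf P_{n,0}(\zeta\le\tau).$$
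The last inequality holds because $\mathbf P_{n,0}(\zeta=1)\ge\frac13\sum_{k\ge n}a_k$.

Apply this bound at each visit of $W$ to $0$ before $\zeta$, and sum. The expectation in (5), started from $(n,0)$, is then at most $C''\,\mathbf P_{n,0}(\zeta<\infty)\le C''$. This proves the claim.

### Step 3. The kernel equation

For $|u|,|v|<1$ define the convergent series
$$\widehat H(u,v)=\sum_{b\ge1,\,w\ge0}H(b,w)u^bv^w,\qquad G(v)=(1+m)\sum_{w\ge0}H(1,w)v^w,$$
and put
$$\psi_\pm(u)=(1\pm m)\Big(\frac1u-1\Big)+A(u)-\frac12=\frac{(1-u)^{3/2}\pm m(1-u)}{u}.$$
Multiply (6) by $u^bv^w$ and sum. The terms $H(b,w-k)$ with $k>w$ contribute
$$F(u)\sum_ka_k\sum_{0\le w<k}u^{k-w}v^w=uF(u)\,\frac{A(u)-A(v)}{u-v}.$$
The other terms are shifts of $\widehat H$, and we obtain
$$\big(\psi_+(u)+\psi_-(v)\big)\widehat H(u,v)=G(v)-uF(u)\,\frac{\psi_-(u)-\psi_-(v)}{u-v}.$$
Since $u(\psi_+(u)+\psi_-(u))=2(1-u)^{3/2}$, it follows that
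$$2(1-u)^{3/2}F(u)=(u-v)\,G(v)\qquad\text{whenever }\psi_+(u)=-\psi_-(v).\tag{8}$$

We parametrize such pairs by the common value $\lambda=\psi_+(u)=-\psi_-(v)$. The equation $\psi_\pm(z)=\mu$ reads
$$\big(\mu+\tfrac32\pm m\big)z=1\pm m+zA(z).$$
The right side has nonnegative coefficients, so on $|z|=\varrho\le1$ its modulus is at most $(\psi_\pm(\varrho)+\frac32\pm m)\varrho$. If $\operatorname{Re}\mu>\psi_\pm(\varrho)$, Rouché's theorem gives exactly one root in $|z|<\varrho$. This root is nonzero and simple, hence holomorphic in $\mu$. The equation also shows that it is $O(1/|\mu|)$ as $\mu\to\infty$.

Now $\psi_+(1)=0$, and $\eta:=-\psi_-(\varrho)>0$ for any fixed $\varrho\in(1-m^2,1)$. We obtain holomorphic functions with values in the punctured unit disk,
$$u(\lambda)\ \text{ on }\operatorname{Re}\lambda>0,\qquad v(\lambda)\ \text{ on }\operatorname{Re}\lambda<\eta,$$
satisfying $\psi_+(u)=\lambda$ and $\psi_-(v)=-\lambda$. Both are $O(1/|\lambda|)$ at infinity.

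### Step 4. Liouville's theorem

Put $s=\sqrt{1-u}$ and $t=-\sqrt{1-v}$, using principal square roots. Then
$$\lambda=\frac{s^2(s+m)}{1-s^2},\qquad \lambda=\frac{t^2(t+m)}{1-t^2}.\tag{9}$$
So in the strip $0<\operatorname{Re}\lambda<\eta$, the numbers $s$ and $t$ are roots of the same cubic
$$P_\lambda(z)=z^3+(m+\lambda)z^2-\lambda .$$
They are distinct, since their real parts have opposite signs. Let $r$ be the third root. We have $st+tr+rs=0$ and $str=\lambda$, so $tr=\lambda/s$ and $t+r=-\lambda/s^2$. Also $(t+s)(t+r)=t^2$. Therefore
$$(t^2-r^2)^2=\frac{\lambda^3(\lambda-4s^3)}{s^8},\qquad (t^2-s^2)(t^2-r^2)=t^2P_\lambda'(t).$$

Equation (8) says $2s^3F(u)=(t^2-s^2)G(v)$. Multiply it by $(t^2-r^2)/2$ and square:
$$\boxed{\ \frac{\lambda^3(\lambda-4s^3)}{s^2}\,F(u)^2=\frac14\Big(t^2P'_\lambda(t)\,G(v)\Big)^2\ }\tag{10}$$
The left side is holomorphic on $\operatorname{Re}\lambda>0$, and the right side on $\operatorname{Re}\lambda<\eta$. Together they define an entire function $I(\lambda)$. Both sides are $O(|\lambda|^2)$ at infinity, because $F(0)=0$ and $u,v=O(1/|\lambda|)$. Hence **$I$ is a polynomial of degree at most 2**.

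### Step 5. Identifying the polynomial

By (9), $\lambda$ increases from $0$ to $\infty$ as $s$ runs through $(0,1)$. As $s\downarrow0$ we have $\lambda\sim ms^2$, so (7) gives $I(0)=m^4$.

Next,
$$\lambda-4s^3=\frac{s^2(4s^3-3s+m)}{1-s^2}.$$
The cubic $4s^3-3s+m$ is positive at $0$ and $1$ and negative at $1/2$. So it has two distinct roots $s_1,s_2\in(0,1)$. Its third root is $-c$, whence $s_1+s_2=c$ and $s_1s_2=m/(4c)$.

Thus $I$ vanishes at the two points $\lambda_i=4s_i^3=3s_i-m$, which satisfy
$$\lambda_1+\lambda_2=3c-2m,\qquad\lambda_1\lambda_2=\frac{m^3}{4c^3}.$$
It follows that $I(\lambda)=4mc^3(\lambda-\lambda_1)(\lambda-\lambda_2)$. With $s=\sqrt{1-u}$ and $\lambda=\psi_+(u)$, this says
$$F(u)^2=4mc^3\,\frac{s^2(\lambda-\lambda_1)(\lambda-\lambda_2)}{\lambda^3(\lambda-4s^3)}.\tag{11}$$

This determines every $\theta_n$. As $u\downarrow0$ we have $s/\lambda=\frac u{2p}\big(1+\frac u2+\frac u{4p}+O(u^2)\big)$, and so
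$$F(u)=2\sqrt{mc^3}\;\frac s\lambda\Big(1+\frac{4-\lambda_1-\lambda_2}{2\lambda}+O(u^2)\Big)=\frac{\sqrt{mc^3}}p\Big(u+\frac{3(2+m-c)}{4p}u^2+O(u^3)\Big).$$
Since $h(1)=1$ and $h(2)=3/2$,
$$\theta_1=\frac{\sqrt{mc^3}}{p},\qquad \theta_2=\frac{2+m-c}{2p}\,\theta_1.\tag{12}$$
The numerator of (4) is therefore
$$\theta_1\big(2\sqrt3+\tfrac32(m-c)\big)=2\theta_1(\sqrt3-c^3+m),$$
which proves (1). Substituting $c=\sqrt3/2+O(m)$ gives (2).

At $p=1$, both sides of (1) equal $1$. Finally, $\theta_1$ and $\theta_2$ are nondecreasing in $p$, and by (12) they tend to $0$ as $p\downarrow1/2$. So they vanish for $p\le1/2$. ∎

## 4. An independent check of the correction

Let $J_n$ be the number of inner vertices of $\mathbf T_n$ that carry a loop separating the boundary from infinity. If one of them is white, the boundary cluster is finite. So $1-\theta_n\ge\mathbb E[1-p^{J_n}]$, and Fatou's lemma gives
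$$\liminf_{p\uparrow1}\frac{1-\theta_n}{1-p}\ge\mathbb EJ_n .$$

Cutting along a separating loop leaves a finite triangulation of the $n$-gon with one extra face of degree 1. By (3), a given such map with $j$ inner vertices occurs with probability $x^j12^{1-n}/h(n)$. We count these maps as follows.

- Erase the loop and collapse the resulting digon. This is a bijection onto triangulations of the $n$-gon with one of their $6j+4n-6$ oriented edges marked.
- The maps whose loop is at a boundary vertex must be excluded. Their total weight is $nZ_{n+1}-\mathbf 1_{n=1}$.
- Two nested loops at one vertex bound a 2-gon. So keeping only the first loop at each vertex divides the weight by $Z_2$.

With primes denoting derivatives in the vertex weight, we get
$$\mathbb EJ_n=\frac{6xZ_n'+(4n-6)Z_n-nZ_{n+1}+\mathbf 1_{n=1}}{12^{n-1}h(n)\,Z_2}.$$
By (3), $Z_2=3\sqrt3/4$ and $Z_3=2Z_2$. The classical parametrization $x=y(1+8y)^{-3/2}$, $Z_1=\frac12-\frac{1+2y}{2\sqrt{1+8y}}$ (see [K]) gives $Z_1'=1+8y=3$ at the critical value $y=1/4$. The identity $Z_1=Z_1^2+xZ_2$ then gives $xZ_2'=Z_2$. Hence
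$$\mathbb EJ_1=\tfrac13,\qquad \mathbb EJ_2=\tfrac29 .$$

These are exactly the derivatives at $p=1$ of the two functions in (12). By (4), they also force
$$\mathbb P^p(|\mathfrak C|<\infty)\ge\big(\tfrac29-o(1)\big)(1-p).$$
The formula printed in [M] gives the coefficient $\frac13-\frac{\sqrt3}6\approx0.045$, which violates this bound.

## 5. Proof of Theorem 2

Fix $p=1/2$. By Theorem 1, $\mathfrak C$ is almost surely finite.

### Weights

Give each vertex weight $x$, with an extra factor $1/2$ if its colour is prescribed. Consider the event that the triangulation arises, in a unique way, by filling the holes of a given finite coloured map with triangulations of polygons. Its weight $Q$ is a monomial in the $Z_n$.

Because of the factor $j^{-5/2}$ in (3), exactly one hole is infinite in the local limit. So the UIPT probability of the event is proportional to
$$\dot Q:=\sum_n12^nh(n)\,\frac{\partial Q}{\partial Z_n}.$$
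This extends to countable disjoint unions of such events. A black root edge has weight $\frac{x^2}4Z_2+\frac x2Z_1^2$. So probabilities under $\mathbb P^{1/2}$ equal $\dot Q/M$, where $M=\frac1{2\sqrt3}-\frac18$.

Let $T_\ell$ be the weight of triangulations with a boundary of length $\ell\geq0$, not necessarily simple, whose boundary vertices all have one prescribed colour. Put $\Omega(\xi)=\sum_\ell T_\ell\,\xi^{-\ell-1}$. Splitting off the simple component that contains the root edge gives
$$\xi\Omega=\frac x2+\sum_nZ_n\Omega^n .$$
Write $12\Omega=1-s^2$. Using (3) in this equation, and also applying the dot to it, we find
$$2\xi-1=\frac{s^3}{\sqrt3\,(1-s^2)},\qquad \dot\Omega=-12s^{-3}\,\frac{d\Omega}{d\xi}=-2\frac{d}{d\xi}\frac1s .$$
The solution with $s\to1$ at infinity is
$$\frac1s=\frac2{\sqrt3}\cos\Big(\frac13\arccos\frac3{4\xi-2}\Big).$$
So $\Omega$ and $\dot\Omega$ are analytic off $[-\frac14,\frac12]$, and $\Omega$ is singular at both endpoints. Near $\frac12$ we have $s\sim3^{1/6}(2\xi-1)^{1/3}$.

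We use the elementary gasket decomposition [BCM, §2.2]. A face of degree $k$ of a black cluster is either an original triangle or contains a triangulation with white boundary of some length $\ell\ge0$. In the second case the two are joined by one of $\binom{k+\ell-1}{\ell}$ rings of triangles. The total weight $q_k$ of the possible contents therefore satisfies
$$U(\xi):=\sum_{k\ge1}q_k\xi^{k-1}=\xi^2+\Omega(1-\xi).$$
The transfer theorem [FS, Ch. VI] now gives
$$2^kT_k\sim2^{-k}q_k\sim\alpha k^{-5/3},\qquad 2^k\dot T_k\sim2^{-k}\dot q_k\sim\delta k^{1/3},\tag{13}$$
where $\alpha=3^{1/3}/(36\,\Gamma(1/3))$ and $\delta=2\cdot3^{-1/6}/\Gamma(1/3)$.

### Perimeter

Cutting along the root face of $\mathfrak C$ shows that the event $|\partial\mathfrak C|=k$ has weight $q_kT_k$. Its probability is
$$\frac{\dot q_kT_k+q_k\dot T_k}{M}\sim\kappa'k^{-4/3},\qquad \kappa'=\frac{2\alpha\delta}{M}.$$

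### Volume

For $0<g\le1$, weight planar maps by $y=gx/2$ per vertex and $q_k$ per non-boundary face of degree $k$. Let $D_k$ be the weight of maps with one rooted boundary face of degree $k$. Let $D_{2,k}$ be the weight of maps with two, of degrees $2$ and $k$.

We use the classical disk and cylinder formulas, valid for arbitrary face weights ([BG]; [B, Ch. 2]; [E, Ch. 3]). There are series $R,S$ with nonnegative coefficients such that, with $X=z+S+R/z$,
$$S=[z^0]U(X),\qquad R=y+[z^{-1}]U(X),\tag{14}$$
$$\partial_yD_k=[z^0]X^k,\qquad D_{2,k}=2S\,[z^{-1}]X^k+2\,[z^{-2}]X^k.\tag{15}$$

*The values of $R$ and $S$ at $g=1$.* The gasket decomposition gives $D_k=T_k$ at $g=1$. Setting $z=\sqrt R\,e^{i\phi}$ in (15), we get
$$T_k=\frac x{2\pi}\int_0^1\!\!\int_0^\pi\big(S+2\sqrt R\cos\phi\big)^k\,d\phi\,dg.\tag{16}$$
In particular $R$ and $S$ are finite for $g<1$. Also, $2\Omega/x$ is the Stieltjes transform of the law of $S+2\sqrt R\cos\phi$ for uniform $(g,\phi)$. The support of this law therefore has extreme points $-\frac14$ and $\frac12$.

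The intervals $[S-2\sqrt R,\,S+2\sqrt R]$ increase with $g$. Indeed, put $U_j=[z^j]U'(X)$. The symmetry $z\mapsto R/z$ gives $U_{-1}=RU_1$. Differentiating (14) in $y$ gives
$$S'=U_0S'+U_1R',\qquad R'=1+RU_1S'+U_0R'.$$
So $U_1(R'^2-RS'^2)=S'\ge0$, and hence $(2\sqrt R)'\ge S'$. Consequently the interval at $g=1$ is $[-\frac14,\frac12]$. That is, $S=\frac18$ and $\sqrt R=\frac3{16}$ there.

*The behaviour near $g=1$.* Write $S+2\sqrt R=\frac12e^{-\varepsilon}$, so that $\varepsilon=\varepsilon(g)$ decreases to $0$ as $g\uparrow1$. For fixed $j$, as $k\to\infty$ and $g\to1$ jointly, Laplace's method gives
$$[z^{-j}]X^k=\frac{R^{j/2}}\pi\int_0^\pi(S+2\sqrt R\cos\phi)^k\cos(j\phi)\,d\phi\sim\Big(\frac3{16}\Big)^j\sqrt{\frac2{3\pi k}}\;2^{-k}e^{-k\varepsilon}.\tag{17}$$
Values of $g$ bounded away from $1$ contribute an exponentially small fraction of (16). So (13) yields
$$\int_0^1e^{-k\varepsilon(g)}dg\sim Kk^{-7/6},\qquad K=36\sqrt{2\pi}\,\alpha .$$
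Apply Karamata's Tauberian theorem [F, §XIII.5] to the law of $\varepsilon(g)$ for uniform $g$ (see [CR] for related Tauberian arguments). It gives
$$1-g\sim K\varepsilon^{7/6}/\Gamma(13/6).\tag{18}$$

*The tail.* The event $\mathfrak C=\mathfrak m$ has weight $(x/2)^{|V(\mathfrak m)|}\prod_fq_{\deg f}$, and the dot marks one face. Root that face, and slit the root edge into a face of degree 2. Since $\mathfrak C$ is almost surely finite,
$$1-\mathbb E\,g^{|V(\mathfrak C)|}=\frac1M\sum_{k\ge1}\frac{\dot q_k}k\big(D_{2,k}(1)-D_{2,k}(g)\big).$$

By (15), $D_{2,k}$ is a homogeneous polynomial of degree $k+2$ in $(S,\sqrt R)$ with nonnegative coefficients. Both variables increase with $g$, so each is within $O(\varepsilon)$ of its value at $g=1$. The $k$th summand is therefore $O\big(k^{-7/6}\min(1,k\varepsilon)\big)$. By (13), (17) and dominated convergence,
$$1-\mathbb E\,g^{|V(\mathfrak C)|}\sim\frac{15\,\delta}{128M}\sqrt{\frac2{3\pi}}\;\varepsilon^{1/6}\int_0^\infty t^{-7/6}(1-e^{-t})\,dt .$$
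The integral equals $6\,\Gamma(5/6)$. Insert (18), divide by $1-g$, and apply the Tauberian theorem for monotone sequences [F, §XIII.5]. This gives $\mathbb P^{1/2}(|V(\mathfrak C)|\ge n)\sim\kappa n^{-1/7}$ with
$$\kappa=\frac{45\,\delta\,\Gamma(5/6)}{64\,M\,\Gamma(6/7)}\sqrt{\frac2{3\pi}}\,\Big(\frac{\Gamma(13/6)}K\Big)^{1/7}.\qquad∎$$

Numerically, $\kappa\approx1.22$ and $\kappa'\approx0.114$. These differ from the values $0.278$ and $0.454$ given in the course of the proof in [M].
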